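\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\id{{\rm id}}
\newcommand\pr{{\rm pr}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Nm{{\rm Nm}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\title{Noether normalization and group actions\\ on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of Brion's generalizations of Sumihiro's theorem
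to a connected algebraic group acting on a normal variety over any
field. The main tool is a Noether normalization of the group. We also
show that the embedding theorem can fail for varieties which are not
geometrically irreducible, and we determine exactly when it holds.
\end{abstract}

\section{Introduction and statement of the main results}
\label{sec:int}

Let $G$ be a connected algebraic group over a field $k$, and $X$ a
normal $G$-variety. For $G$ smooth and affine, Sumihiro showed that
$X$ is glued from $G$-stable subvarieties of projectivized $G$-modules
(see \cite{Sumihiro, Sumihiro-II}). Brion removed the affineness
assumption by allowing projective bundles over abelian varieties as
ambient spaces, first for smooth groups over an algebraically closed
field in \cite{Brion10}, then for all $G$ and $k$ in
\cite[Thms.~1, 2]{Brion}. This note offers a simpler route to the latter
results. As in \cite{Brion}, groups need not be smooth, and varieties
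are integral but need not be geometrically integral.

\begin{maintheorem}\label{thm:cover}
If $U$ is an affine open of a normal $G$-variety $X$, then the
$G$-stable open $G \cdot U$ is quasi-projective. Thus, each point of $X$
has a $G$-stable quasi-projective neighborhood.
\end{maintheorem}

By a \emph{homogeneous embedding} of $X$, we mean a $G$-equivariant
immersion $X \to \bP(E)$, where $E$ is a $G$-linearized vector bundle on
an abelian variety $G/H$, and $H$ is a normal subgroup scheme of $G$.

\begin{maintheorem}\label{thm:model}
Let $X$ be a normal quasi-projective $G$-variety, and $N$ the kernel of
the action. Then $X$ has a homogeneous embedding if and only if all
geometric points of $X$ have affine isotropy groups in $G/N$. This
condition is satisfied whenever $X$ is geometrically irreducible.
\end{maintheorem}

In \cite[Thm.~2]{Brion}, a homogeneous embedding is asserted to exist
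without any condition. \emph{That statement is false in general}:
a complex elliptic curve, viewed as a real variety, yields a
counterexample (Example \ref{ex:counter}). Theorem \ref{thm:model}
establishes it in every case where it is true. It also holds
unconditionally once $X$ is viewed over its own field of constants:

\begin{maincorollary}\label{cor:const}
Let $X$ be a normal quasi-projective $G$-variety, and $K$ the separable
algebraic closure of $k$ in $k(X)$. Then $X$ is a $G_K$-variety over $K$,
and as such it has a homogeneous embedding. In particular, $X$ is a
$G$-stable open of a projective $G$-variety.
\end{maincorollary}

The proofs of Theorem \ref{thm:cover} in \cite{Brion10, Brion} build on
work of Raynaud \cite{Raynaud}. They derive a theorem of the square on
$X$ from Chevalley's structure theorem, the linearization of line
bundles for smooth connected affine groups, and the theorem of the cube.
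Another proof, due to W\l odarczyk and Benoist, rests on the finiteness
of the set of maximal quasi-projective opens (see
\cite[Thm.~D]{Wlodarczyk}, \cite{Benoist}).

Our proof needs none of these results. We take a finite morphism from
an open of $G$ onto an affine space, and intersect the translates of $U$
indexed by each fiber. The complements of these affine opens form a
family of divisors parametrized by the affine space, and hence lie in a
single linear system.

Next, for an affine group, we let the map to affine space vary in a
module, so that the construction becomes equivariant. This produces an
ample linearized line bundle in one step, whether or not the group is
smooth or connected (Proposition \ref{prop:affine}). It replaces the
arguments with Frobenius morphisms, infinitesimal quotients and Weil
restriction in \cite[\S 2]{Brion}, and it reproves Sumihiro's embedding
theorem along the way. Theorem \ref{thm:model} then follows by using
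Chevalley's theorem and basic facts on abelian varieties.

Several ideas are borrowed. Summing translates of a divisor along the
fibers of a map to affine space is the method by which the Stacks Project
proves that algebraic groups are quasi-projective (see
\cite[Tag 0BF7]{Stacks}); our equivariant version is a variant of the
Chow form. The line bundles $M_x$ of \S \ref{subsec:abelian}, and the
passage from a morphism $X \to G/H$ to an embedding, come from
\cite[\S 3]{Brion10}. We replace the appeal to
\cite[XI.1.11.1]{Raynaud} made there with an argument on theta groups,
and the Galois descent in \cite[\S 3.3]{Brion} with an explicit formula.
Lemma \ref{lem:isotropy} is classical (see \cite[p.~154]{Matsumura}).

\section{Preliminaries}
\label{sec:prel}

\subsection{Conventions and standard facts}
\label{subsec:conv}

Schemes are separated and of finite type over the ground field, and
a \emph{variety} is an integral scheme. An \emph{algebraic group} is a
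group scheme in this category; if connected, it is geometrically
irreducible. We write $\alpha : G \times X \to X$,
$(g,x) \mapsto g \cdot x$ for an action. Formulas involving points are
meant for points with values in any scheme. The following facts will be
used freely.

\medskip
\noindent
(a) A line bundle on $X$ is ample if $X$ is covered by affine opens which
are non-vanishing loci of global sections. Ampleness is preserved by
quasi-affine pull-back, and may be checked after a field extension
(see \cite[II.4.5.2, II.5.1.12, IV.2.7.2]{EGA}).

\medskip
\noindent
(b) Let $\pi : Y' \to Y$ be finite, locally free and surjective. A line
bundle $L$ on $Y'$ with a section $s$ has a \emph{norm}, a line bundle
$\Nm(L)$ on $Y$ with a section $\Nm(s)$. Norms commute with base change,
the zero set of $\Nm(s)$ is the image of that of $s$, and $\Nm(L)$ is
ample if $L$ is (see \cite[II.6.5, II.6.6.1]{EGA}).

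\medskip
\noindent
(c) The global sections of a $G$-linearized line bundle form a union of
finite-dimensional $G$-modules. So a $G$-scheme carrying an ample
$G$-linearized line bundle has an equivariant immersion in $\bP(V)$ for
some finite-dimensional $G$-module $V$ (see \cite[Prop.~1.7]{MFK}).

\medskip
\noindent
(d) For a subgroup scheme $H \subset G$, the map $G \to G/H$ is an
$H$-torsor, and hence is affine if $H$ is. An orbit map factors through
an immersion of $G/G_x$, where $G_x$ is the isotropy group. Quotient
groups of affine algebraic groups are affine (see \cite[III.3]{DG}).

\subsection{Divisors parametrized by an affine space}
\label{subsec:div}

\begin{lemma}\label{lem:div}
Let $X$ be a normal variety, $W$ an affine space, and $\Delta$ a Weil
divisor on $W \times X$. Suppose that $\Delta$ is Cartier on an open
which maps onto $X$. Then $\Delta$ is Cartier, and
$\cO(\Delta) \cong \pr_X^*(L)$ for a line bundle $L$ on $X$.
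\end{lemma}

\begin{proof}
Pull-back identifies the divisor class groups of $X$ and $W \times X$
(see \cite[II.6.6]{Hartshorne}). Hence
$\cO(\Delta) \cong \cO(W \times D) = \pr_X^* \cO_X(D)$ for a Weil
divisor $D$ on $X$. The given open is faithfully flat over $X$, and
$\cO_X(D)$ becomes invertible on it. So $\cO_X(D)$ is invertible.
\end{proof}

\subsection{Actions of affine groups}
\label{subsec:affine}

We now give a direct proof of \cite[Cor.~2.14]{Brion}.

\begin{proposition}\label{prop:affine}
Let $H$ be any affine algebraic group, acting on a normal
quasi-projective variety $X$. Then $X$ carries an ample $H$-linearized
line bundle.
\end{proposition}

\begin{proof}
We first build \emph{an equivariant family of finite subschemes of $H$}.
Let $d := \dim(H)$ and choose a finite surjective morphism
$u = (u_1,\ldots,u_d) : H \to \bA^d$. Let $H$ act on $\cO(H)$ via
$(h \cdot v)(h') = v(h'h)$, and choose a finite-dimensional submodule $V$
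containing $1,u_1,\ldots,u_d$. We view the $H$-module $W := V^d$ as an
affine space of maps $H \to \bA^d$, and consider the closed subscheme
\[ Z := \{ (w,h') \in W \times H \mid w(h') = 0 \}. \]
The group $H$ acts on $Z$ via
$h \cdot (w,h') = (h \cdot w, h'h^{-1})$, and the projection
$q : Z \to W$ is equivariant.

Since $1 \in V$, the scheme $Z$ is a vector bundle of rank $\dim(W) - d$
over $H$; so it has pure dimension $\dim(W)$. The fiber of $q$ at $u$ is
finite and non-empty. Thus, $q$ is dominant and generically finite, and
the largest open $W^0 \subset W$ over which $q$ is finite and locally
free is non-empty. This open is $H$-stable: its formation commutes with
flat base change by descent, and the base changes of $q$ under the action
and the projection $H \times W \to W$ are isomorphic. Put
$Z^0 := q^{-1}(W^0)$ and consider
\[ W^0 \times X \stackrel{\pi}{\longleftarrow} Z^0 \times X
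\stackrel{\beta}{\longrightarrow} X, \qquad
\pi := q \times \id_X, \quad \beta(w,h',x) := h' \cdot x. \]
Then $\pi$ is finite, locally free and surjective, while $\beta$ differs
from the projection by a $Z^0$-automorphism of $Z^0 \times X$. For the
diagonal actions of $H$, the map $\pi$ is equivariant and $\beta$ is
invariant.

Next, we construct \emph{an $H$-stable divisor on $W \times X$}. Choose an
ample line bundle $L$ on $X$ with a non-zero section $s$. The zero set of
$\beta^*(s)$ has dimension less than $\dim(W \times X)$. So the norm of
$\beta^*(s)$ under $\pi$ is non-zero, and its zero scheme is an effective
Cartier divisor $\Delta^0$ on $W^0 \times X$, with
$\cO(\Delta^0) \cong \Nm(\beta^* L)$. As $\beta$ is invariant and norms
commute with base change, $\Delta^0$ is an $H$-stable subscheme. So is
its schematic closure $\Delta \subset W \times X$, because schematic
closure commutes with flat base change.

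Since $W \times X$ is normal, $\Delta$ is the subscheme associated with
the Weil divisor obtained by taking the closures of the components of
$\Delta^0$, with the same multiplicities. By Lemma \ref{lem:div},
$\Delta$ is Cartier and $\cO(\Delta) \cong \pr_X^*(L')$ for a line bundle
$L'$ on $X$.

We check that \emph{$L'$ is as required}. The ideal sheaf of the
$H$-stable subscheme $\Delta$ is $H$-linearized, and hence so is
$\cO(\Delta)$. Restricting to $0 \times X$, where $0 \in W$ is fixed by
$H$, we get a linearization of $L'$. Now restrict to $w \times X$, where
$w \in W^0$ is a closed point. This shows that $L'_{k(w)}$ is the norm of
the pull-back of $L$ under the finite morphism
$\beta : q^{-1}(w) \times X \to X$. So $L'$ is ample by (a) and (b).
\end{proof}

\subsection{Isotropy groups}
\label{subsec:isotropy}

\begin{lemma}\label{lem:isotropy}
If an algebraic group $G$ acts faithfully on a geometrically irreducible
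variety $X$, then the isotropy group of any geometric point $x$ is affine.
\end{lemma}

\begin{proof}
Extend the ground field so that $x$ is rational. The action stays
faithful. The scheme $X$ may become non-reduced, but it stays irreducible
and without embedded points (see \cite[IV.4.2.7]{EGA}); so its non-empty
opens are schematically dense.

The kernels of the representations of $G_x$ in $\cO_{X,x}/\fm_x^r$
decrease with $r$, and hence equal a fixed subgroup scheme $J$ for
$r \gg 0$. The fixed point subscheme $X^J$ is closed (see
\cite[II.1.3.6]{DG}) and contains all infinitesimal neighborhoods of $x$.
By Krull's intersection theorem, it contains an open neighborhood of $x$.
Thus, $X^J = X$ and $J$ is trivial. So $G_x$ has a faithful
finite-dimensional representation.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:cover}}
\label{subsec:cover}

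The action map is flat, so $G \cdot U$ is open and we may assume that
$X = G \cdot U$. As $U$ is affine, $D := X \setminus U$ is empty or of
pure codimension $1$ (see \cite[IV.21.12.7]{EGA}). Choose a non-empty
affine open $\Omega \subset G$ and a finite surjective morphism
$\pi : \Omega \to \bA^d$. The closed subset
\[ F := \{ (g,x) \in \Omega \times X \mid g \cdot x \in D \} \]
is carried to $\Omega \times D$ by the automorphism
$(g,x) \mapsto (g, g \cdot x)$. So its components have dimension
$d + \dim(X) - 1$, and its image under the finite morphism
$\pi \times \id_X$ is a reduced Weil divisor $\Delta$ on
$\bA^d \times X$. For $t \in \bA^d(\bar{k})$, the fiber at $t$ of the
complement of $\Delta$ is
\[ U_t := \bigcap_{g \in \Omega(\bar{k}), \; \pi(g) = t}
g^{-1} \cdot U_{\bar{k}}. \]
This open of $X_{\bar{k}}$ is affine, being the intersection of a finite
non-empty family of affine opens in a separated scheme.

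The $U_t$ cover $X_{\bar{k}}$. Indeed, let $x \in X(\bar{k})$. Since
$X = G \cdot U$ and $G_{\bar{k}}$ is irreducible, the condition
$g \cdot x \in D$ defines a proper closed subset of $\Omega_{\bar{k}}$.
It has dimension less than $d$, so its image under $\pi$ misses some $t$.
Then $x \in U_t$.

In particular, the complement of $\Delta$ maps onto $X$. By Lemma
\ref{lem:div}, $\Delta$ is the zero scheme of a section $s$ of
$\pr_X^*(L)$ for some line bundle $L$ on $X$. Specializing $s$ at $t$
gives a section of $L_{\bar{k}}$ with non-vanishing locus $U_t$. Hence
$L$ is ample by (a). \qed

\subsection{A morphism to an abelian variety}
\label{subsec:abelian}

We use Chevalley's structure theorem in the following form: every
connected algebraic group $G$ lies in an exact sequence
\[ 1 \longrightarrow H \longrightarrow G
\stackrel{f}{\longrightarrow} A \longrightarrow 1 \]
with $H$ affine and $A$ an abelian variety (see \cite[IX.2.7]{Raynaud};
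a short proof for smooth groups over a perfect field is given in
\cite{Kollar}).

Write $\hat{A} = \Pic^0_A$ for the dual abelian variety, and $\tau_a$ for
the translation by $a$. A line bundle $M$ on $A_S$, where $S$ is a
scheme, defines a homomorphism and a point,
\[ \phi_M : A_S \to \hat{A}_S, \quad
a \mapsto [\tau_a^* M \otimes M^{-1}],
\qquad
\delta(M) := [M \otimes (-1)^* M^{-1}] \in \hat{A}(S), \]
both compatible with base change; moreover, $(-1)^*$ acts on $\hat{A}$ as
$-1$ (see \cite[\S\S 8, 13]{Mumford}, \cite[\S 6.2]{MFK}). It follows
that for any $a \in A(S)$,
\begin{equation}\label{eqn:delta}
\phi_{\tau_a^* M} = \phi_M, \qquad
\delta(\tau_a^* M) = \delta(M) + 2 \phi_M(a).
\end{equation}
Over an algebraically closed field, the automorphisms of the line bundle
$M$ which lift translations form an algebraic group, the \emph{theta
group}; its image in $A$ is $\Ker(\phi_M)$ (see
\cite[\S 23, Thm.~1]{Mumford}).

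\begin{proposition}\label{prop:psi}
Let $X$ be a normal quasi-projective $G$-variety whose geometric points
have affine isotropy groups. Then there are an integer $n \geq 1$ and a
morphism $\psi : X \to A$ such that
$\psi(g \cdot x) = \psi(x) + n f(g)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:affine} provides an ample $H$-linearized line
bundle $L$ on $X$. Let $H$ act on $G \times X$ by left multiplication on
$G$. Then $\alpha$ is equivariant, so $\alpha^*(L)$ descends along the
$H$-torsor $f \times \id_X$ to a line bundle $M$ on $A \times X$. For
$x \in X(S)$, let $M_x$ be its pull-back to $A_S$. This is the descent of
$\alpha_x^*(L)$, where $\alpha_x : G_S \to X$ is the orbit map. For
$g \in G(S)$, the map $\alpha_{g \cdot x}$ is right multiplication by $g$
followed by $\alpha_x$. Right multiplication by $g$ commutes with $H$ and
lifts $\tau_{f(g)}$, whence
\begin{equation}\label{eqn:M}
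M_{g \cdot x} \cong \tau_{f(g)}^* M_x.
\end{equation}

We claim that \emph{$\Ker(\phi_{M_x})$ is finite for any geometric point
$x$}. To see this, work over the field of $x$. As $G_x$ is affine,
$\alpha_x$ is quasi-affine by (d); so $f^*(M_x) = \alpha_x^*(L)$ is ample
on $G$. Let $\Theta$ be the theta group of $M_x$. The algebraic group
$G' := G \times_A \Theta$ acts on $G$ by left multiplication via the
first factor, and this action lifts to $f^*(M_x) = G \times_A M_x$.
By (c), we get a $G'$-equivariant immersion $G \to \bP(V)$ for some
$G'$-module $V$. The kernel of $G' \to \GL(V)$ acts trivially on $G$, and
therefore has trivial image in $A$. So the image of $G'$ in $A$, which is
$\Ker(\phi_{M_x})$, is a quotient of an affine group. Being affine and
proper, it is finite.

By the claim, $\lambda := 2 \phi_M : A_X \to \hat{A}_X$ is an isogeny on
each geometric fiber. So it is finite and faithfully flat (see
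\cite[IV.11.3.10]{EGA}). Its kernel is a finite locally free commutative
group scheme over $X$, and hence is killed by its rank $n$ (see
\cite[\S 1]{TO}). Thus, there is a homomorphism
$\theta : \hat{A}_X \to A_X$ with $\theta \circ \lambda = n$. We set
\[ \psi := \theta(\delta(M)) \in A(X), \qquad \text{that is,} \qquad
\psi(x) = \theta_x(\delta(M_x)). \]
By (\ref{eqn:delta}) and (\ref{eqn:M}), we have
$\lambda_{g \cdot x} = \lambda_x$. As $\lambda_x$ is faithfully flat,
this forces $\theta_{g \cdot x} = \theta_x$. The same two formulas now
give
\[ \psi(g \cdot x)
= \theta_x \big( \delta(M_x) + \lambda_x(f(g)) \big)
= \psi(x) + n f(g). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
\label{subsec:model}

Suppose that \emph{the isotropy groups in $G/N$ are affine}. A homogeneous
embedding for $G/N$ is also one for $G$, so we may take $N$ trivial. Let
$\psi$ and $n$ be as in Proposition \ref{prop:psi}. The homomorphism
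$n f$ identifies $A$ with $G/H'$, where $H' := f^{-1}(A[n])$. This normal
subgroup scheme is affine, as $f$ is affine and $A[n]$ is finite.
The morphism $\psi : X \to G/H'$ is equivariant, so its fiber $Y$ at the
origin is $H'$-stable.

By Proposition \ref{prop:affine} applied to $H'$, and (c), there is an
$H'$-equivariant immersion of $X$, and hence of $Y$, in $\bP(V)$ for some
finite-dimensional $H'$-module $V$. Let $E := G \times^{H'} V$ be the
$G$-linearized vector bundle on $G/H'$ obtained from $G \times V$ by
descent. Under the torsor $G \to G/H'$, the scheme $\bP(E)$ pulls back to
$G \times \bP(V)$, and $X$ pulls back to $G \times Y$ via
$(g,y) \mapsto (g, g \cdot y)$. So the $G \times H'$-equivariant immersion
$G \times Y \to G \times \bP(V)$ descends to a $G$-equivariant morphism
$X \to \bP(E)$, which is an immersion by \cite[IV.2.7.1]{EGA}.

Conversely, suppose that \emph{$X$ has a homogeneous embedding} in
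$\bP(E)$, over an abelian variety $G/H'$. Then $H'$ acts trivially on
$G/H'$. So it acts on $E$ through the unit group of the
finite-dimensional algebra $\End(E)$, which is affine. The kernel of this
action lies in $N$; thus, the image of $H'$ in $G/N$ is affine. It
contains all isotropy groups, since $X$ maps equivariantly to $G/H'$.

The last assertion is Lemma \ref{lem:isotropy} applied to $G/N$. \qed

\begin{example}\label{ex:counter}
Let $k = \bR$, let $C$ be a real elliptic curve, and let $G$ be the Weil
restriction of $C_{\bC}$ to $\bR$. Thus, $G$ is an abelian surface,
$G_{\bC} = C_{\bC} \times_{\bC} C_{\bC}$, and complex conjugation
exchanges the two factors. Let $G_{\bC}$ act on $X := C_{\bC}$ by
translations via the first factor. Since
$G \times_{\bR} X = G_{\bC} \times_{\bC} X$, this makes $X$ a smooth
projective $G$-variety over $\bR$.

A $G$-equivariant morphism $X \to G/H'$ amounts to a
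$G_{\bC}$-equivariant $\bC$-morphism $X \to G_{\bC}/H'_{\bC}$. The second
factor acts trivially on $X$, so it lies in $H'_{\bC}$. By conjugation,
the first factor does as well, and $H' = G$. Hence a homogeneous embedding
of $X$ would take values in $\bP(V)$ for a $G$-module $V$. This is
impossible, as $G$ acts trivially on $V$ but not on $X$.

Here $G$ acts faithfully on the real variety $X$, but $G_{\bC}$ does not
act faithfully on the complex variety $X$. The last paragraph of the
proof in \cite[\S 3.3]{Brion} assumes that faithfulness is preserved in
this situation, and this is the step that fails.
\end{example}

\subsection{Proof of Corollary \ref{cor:const}}
\label{subsec:cor}

The extension $K/k$ is finite, and $K \subset \cO(X)$ by normality. So $X$
is a normal quasi-projective $K$-variety; it is geometrically irreducible
over $K$ by \cite[IV.4.5.9]{EGA}. The action and the projection yield two
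morphisms from the connected scheme $G \times X$ to the \'etale scheme
$\Spec(K)$. They agree on $e \times X$, and hence everywhere. Therefore
$\alpha : G_K \times_K X = G \times X \to X$ is an action over $K$, to
which Theorem \ref{thm:model} applies. The schematic closure of $X$ in
$\bP(E)$ is a projective $G_K$-variety over $K$, and hence a projective
$G$-variety over $k$. \qed

\end{document}
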